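\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\bw}{{\mathbf{w}}}

\begin{document}

\title{Codes with One Forbidden Odd Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code avoids the distance $d$ if no two of its words differ in exactly $d$ positions. For fixed $d$, the largest binary code of length $n$ with this property has $\Theta(2^n/n^{d/2})$ words when $d$ is even, and fills half of the space when $d$ is odd. This paper treats odd distances over larger alphabets, where the eigenvalue method gives only a constant bound on the density. It is proved that, for every $q\ge 3$, a $q$-ary code avoiding the distance $2t+1$ has $O_t(q^n/n^t)$ words. Codes defined through the trace from $\gf(4)$ to $\gf(2)$ attain this order for $q=3$ and $q=4$. The order of magnitude of the largest ternary and quaternary codes with a forbidden odd distance is therefore settled, and so is that of the chromatic numbers of the corresponding distance graphs. For the distance $3$, the exponent of $n$ is determined over every alphabet.
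\end{abstract}

\section{Introduction}

Let $q\ge 2$ and $1\le d\le n$ be integers. A $q$-ary \emph{code} of length $n$ is a subset $\C$ of $Q^n$, where $Q$ is an alphabet with $q$ symbols. Its \emph{density} is $|\C|/q^n$. We say that $\C$ \emph{avoids} $d$ if no two of its words are at Hamming distance exactly $d$. Distances smaller than $d$ are allowed. Let $M_q(n,d)$ be the largest size of such a code, and let $A_q(n,d)$ be the largest size of a code with minimum distance at least $d$. Unless stated otherwise, asymptotic notation refers to fixed $q$ and $d$ and to $n\to\infty$.

The \emph{distance graph} $G_q(n,d)$ has vertex set $Q^n$, and two words are adjacent when their distance is $d$. Its independence number is $M_q(n,d)$. Its chromatic number is denoted by $\chi_q(n,d)$.

Estimating $M_q(n,d)$ is the problem of codes with a missing distance, studied by Frankl \cite{Frankl}, Frankl and R\"odl \cite{FR}, and Keevash and Long \cite{KL}. For binary codes and fixed $d$, the order of magnitude is known (see Section \ref{sec-history}).

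\begin{theorem}\label{th-binary}
If $d$ is odd, then $M_2(n,d)=2^{n-1}$. If $d$ is even, then $M_2(n,d)=\Theta(2^n/n^{d/2})$.
\end{theorem}

The upper bound for even $d$ passes to every alphabet by averaging. For odd $d\ge 3$ and $q\ge 3$, the usual tools do not even show that the density tends to zero:
\begin{itemize}
\item Restricting to two symbols in each position bounds the density only by $1/2$.
\item The Lov\'asz number of $G_q(n,d)$ is at least a constant multiple of $q^n$.
\item The theorems on codes in \cite{FR} and \cite{KL} require $d$ to be proportional to $n$.
\end{itemize}

The aim of this paper is to close this gap. The main result is the following.

\begin{theorem}\label{th-main}
Let $t\ge 1$ and $d=2t+1\le n$. For every $q\ge 3$,
\begin{eqnarray}\label{eqn-main}
M_q(n,d)\le \left(\frac{4\cdot 3^t\,t^3 d}{n}\right)^{t} q^n .
\end{eqnarray}
For $q\in\{3,4\}$ we also have $\chi_q(n,d)\le 4(2n)^t$. Consequently, for $q\in\{3,4\}$ and every fixed $t\ge 1$,
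$$
M_q(n,2t+1)=\Theta\!\left(\frac{q^n}{n^t}\right) \quad\mbox{and}\quad \chi_q(n,2t+1)=\Theta(n^t).
$$
\end{theorem}

Thus, over a nonbinary alphabet, forbidding the single distance $2t+1$ already forces the sphere-packing bound for $t$ errors, up to a constant factor. We also obtain $M_q(n,3)=q^n/n^{1+o(1)}$ for every $q\ge 3$. For $q\ge 5$ and odd $d\ge 5$, our upper and lower bounds have different exponents.

\section{Distance-avoiding codes and their properties}

\subsection{Basic properties}

Each colour class of a proper colouring of $G_q(n,d)$ avoids $d$. Hence
\begin{eqnarray}\label{eqn-chi}
M_q(n,d)\,\chi_q(n,d)\ge q^n .
\end{eqnarray}
The two parameters are monotone in the alphabet size in the following sense.

\begin{lemma}\label{lem-monotone}
If $2\le r\le q$, then $M_q(n,d)/q^n\le M_r(n,d)/r^n$ and $\chi_r(n,d)\le\chi_q(n,d)$.
\end{lemma}

\begin{proof}
Let $\C\subseteq Q^n$ avoid $d$. Choose $r$-subsets $Q_1,\ldots,Q_n$ of $Q$ uniformly and independently. The set $Q_1\times\cdots\times Q_n$ induces a copy of $G_r(n,d)$, which gives the second inequality. It contains at most $M_r(n,d)$ words of $\C$, and the expected number of these words is $|\C|(r/q)^n$. This gives the first.
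\end{proof}

Lemma \ref{lem-monotone} and Theorem \ref{th-binary} show that $M_q(n,d)=O(q^n/n^{d/2})$ for even $d$.

\subsection{Relation with error-correcting codes}

Trivially $M_q(n,d)\ge A_q(n,d+1)$. When $d$ is odd, an error-correcting code over half of the alphabet suffices.

\begin{theorem}\label{th-half}
Let $d$ be odd, $q\ge 3$ and $r=\lceil q/2\rceil$. Then
$$
\frac{M_q(n,d)}{q^n}\ge \frac{A_r(n,d+1)}{2r^n}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem-monotone} we may assume that $q=2r$ and $Q=\Z_r\times\Z_2$. Take all words whose first component lies in a largest $r$-ary code of minimum distance at least $d+1$ and whose second component has even weight. Two of these words with different first components are at distance more than $d$. Two with the same first component are at even distance.
\end{proof}

\subsection{The eigenvalue bound}

The graph $G_q(n,d)$ is regular and edge-transitive. By \cite[Th. 9]{Lovasz}, its Lov\'asz number is therefore
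$$
\vartheta=\frac{-\lambda_{\min}}{\lambda_{\max}-\lambda_{\min}}\,q^n,
$$
where $\lambda_{\max}=(q-1)^d\binom nd$ and $\lambda_{\min}$ are its extreme eigenvalues. A character of $\Z_q^n$ that is nontrivial in every position is an eigenvector with eigenvalue $(-1)^d\binom nd$. For odd $d$ it follows that
$$
\vartheta\ge \frac{q^n}{(q-1)^d+1}.
$$
By Theorem \ref{th-main}, $\vartheta$ exceeds the independence number by a factor $\Omega(n^{(d-1)/2})$ when $q\ge3$.

\subsection{Earlier work and remarks}\label{sec-history}

Frankl and R\"odl \cite{FR} proved that the density of a code avoiding $d$ is exponentially small if $\varepsilon n<d<(1-\varepsilon)n$, where $d$ must be even when $q=2$. Keevash and Long \cite{KL} improved the dependence on the alphabet in the same range.

The first part of Theorem \ref{th-binary} holds because $G_2(n,d)$ is regular and bipartite for odd $d$. For $d=2t$, the lower bound comes from BCH codes. The upper bound follows from the work of Frankl and F\"uredi \cite{FF}. They showed that a family of $(2t-1)$-subsets of an $n$-set has $O(n^{t-1})$ members if no two meet in exactly $t-1$ points, and one averages this bound over the translates of the code. The work closest to ours is that of Balogh, Chen and Li \cite{BCL}, who used sunflowers and BCH codes to extend the binary estimate for even $d$ to sets with no clique of a given size. We know of no earlier bound of the form $o(q^n)$ for a fixed odd $d\ge3$.

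Our proof of (\ref{eqn-main}) belongs to the delta-system method of Deza, Erd\H{o}s and Frankl \cite{DEF}, and its deletion step follows F\"uredi \cite{Furedi}. The new step alternates between two kinds of sunflowers that prescribe different symbols in exactly one block of positions. Each alternation increases the distance by exactly one, so that a prescribed odd distance can be reached.

\section{Auxiliary results}

This section collects the facts about set systems and codes that are used later.

A \emph{sunflower} with \emph{kernel} $Z$ is a family of distinct sets, any two of which intersect exactly in $Z$.

\begin{lemma}\label{lem-sunflower}\cite{ER}
Let $t\ge1$ and $\ell\ge 2$. Every family of more than $t!(\ell-1)^t$ distinct sets of size $t$ contains a sunflower with $\ell$ members.
\end{lemma}

A \emph{pattern} is a nonzero vector $\sigma\in\{0,1,2\}^t$, and its support is $\supp(\sigma)=\{j:\sigma_j\ne0\}$. A pattern $\sigma$ \emph{covers} a vector $\tau\in\{1,2\}^t$ if $\sigma_j=\tau_j$ for all $j\in\supp(\sigma)$. Two patterns $\sigma$ and $\rho$ \emph{clash} at $j$ if $\{\sigma_j,\rho_j\}=\{1,2\}$. They form a \emph{resolvable pair} if they clash at exactly one index. The next lemma is a standard fact about resolution in propositional logic, written in this notation.

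\begin{lemma}\label{lem-resolution}
Let $\cF$ be a set of patterns such that every $\tau\in\{1,2\}^t$ is covered by a member of $\cF$. Then $\cF$ contains a resolvable pair.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is minimal with the covering property. Take $\sigma\in\cF$ and $j\in\supp(\sigma)$. By minimality, some $\tau$ is covered by $\sigma$ and by no other member of $\cF$. Let $\tau'\in\{1,2\}^t$ differ from $\tau$ only at $j$, and let $\rho\in\cF$ cover $\tau'$. Since $\sigma$ does not cover $\tau'$, we have $\rho\ne\sigma$, and so $\rho$ does not cover $\tau$. This forces $\rho_j=\tau'_j$, and thus $\sigma$ and $\rho$ clash at $j$. At any other index $i$ in both supports, $\sigma_i=\tau_i=\tau'_i=\rho_i$.
\end{proof}

The following lemma gives the usual parity-check matrix of a shortened extended binary BCH code \cite{MS}.

\begin{lemma}\label{lem-bch}
Let $n\ge2$, $t\ge 1$ and $m=\lceil\log_2 n\rceil$. There is an $(mt+1)\times n$ matrix $H$ over $\gf(2)$ such that $H\bb\ne0$ for every nonzero $\bb\in\gf(2)^n$ of weight at most $2t+1$.
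\end{lemma}

\begin{proof}
Choose distinct $\alpha_1,\ldots,\alpha_n\in\gf(2^m)$. For $j=1,3,\ldots,2t-1$, expand the row $(\alpha_1^j,\ldots,\alpha_n^j)$ into $m$ binary rows with respect to a basis of $\gf(2^m)$. Let $H$ consist of these rows and the all-one row. If $H\bb=0$, then repeated squaring gives $\sum_i b_i\alpha_i^j=0$ for all $0\le j\le 2t$, where $0^0=1$. By the Vandermonde determinant, either $\bb=0$ or $\bb$ has weight more than $2t+1$.
\end{proof}

The last two lemmas are not needed for Theorem \ref{th-main}.

\begin{lemma}\label{lem-known}
Fix $r\ge2$ and $D\ge4$.
\begin{enumerate}
\item $A_r(n,D)\ge r^n n^{-(D-3)}\exp(-O(\sqrt{\log n}))$ \cite[Th. 1.1]{Yekhanin}.
\item If $r$ is a prime power, extended BCH codes give $A_r(n,D)=\Omega\left(r^n n^{-\lceil (D-2)(r-1)/r\rceil}\right)$ \cite{YD}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-cap}\cite[Th. 4]{EG}
For each prime power $q\ge3$ there is a number $\gamma$ with $1<\gamma<q$ and the following property. If no three distinct vectors of $S\subseteq\gf(q)^R$ are linearly dependent, then $|S|\le3\gamma^R$.
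\end{lemma}

The deduction of this form of Lemma \ref{lem-cap} from \cite{EG} is written out in the proof of \cite[Prop. 1.3]{Yekhanin}.

\section{The upper bound for nonbinary codes}\label{sec-upper}

Throughout this section, $q\ge3$, $t\ge 1$ and $2t+1\le d\le n$. The parity of $d$ is not restricted. We take $Q=\Z_q$, and write $\be_x$ for the word with $1$ in position $x$ and $0$ elsewhere. The hypothesis $q\ge3$ is used only through the fact that $0$, $1$ and $2$ are distinct in $\Z_q$.

The argument is easiest to see for $d=3$. In a large code there is a codeword $\bc$ and a position $x$ for which $\bc+\be_x-\be_y$ and $\bc+2\be_x-2\be_z$ are also codewords, with $x,y,z$ distinct. These two codewords are at distance $3$. In general we exchange up to $t$ positions at a time.

\subsection{Fans of marked codewords}

Let $\C\subseteq\Z_q^n$ and $N=\lfloor n/t\rfloor$. Fix disjoint sets $B_1,\ldots,B_t$ of $N$ positions each, called \emph{blocks}, and put
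$$
\Omega=\C\times B_1\times\cdots\times B_t .
$$
For a pattern $\sigma$ and $\omega=(\bc,x_1,\ldots,x_t)\in\Omega$, define
$$
\phi_\sigma(\omega)=\bc+\sum_{j=1}^t\sigma_j\be_{x_j}\in\Z_q^n .
$$
A set $F\subseteq\Omega$ is called a \emph{$\sigma$-fan} if any two distinct elements $\omega=(\bc,x_1,\ldots,x_t)$ and $\omega'=(\bc',x'_1,\ldots,x'_t)$ of $F$ satisfy
\begin{enumerate}
\item $\phi_\sigma(\omega)=\phi_\sigma(\omega')$,
\item $x_j\ne x'_j$ for every $j\in\supp(\sigma)$, and
\item $x_j=x'_j$ for every $j\notin\supp(\sigma)$.
\end{enumerate}
Every subset of a $\sigma$-fan is again a $\sigma$-fan. Put $k=td$.

\begin{lemma}\label{lem-walk}
Let $\sigma,\rho$ be a resolvable pair, and let $W$ be a nonempty subset of $\Omega$. Suppose that every element of $W$ belongs to a $\sigma$-fan of size $k$ contained in $W$, and to a $\rho$-fan of size $k$ contained in $W$. Then $\C$ has two words at distance $d$.
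\end{lemma}

\begin{proof}
Let $J=\supp(\sigma)\cup\supp(\rho)$ and $h=d-2|J|+1$. Since $1\le|J|\le t$ and $d\ge2t+1$, we have $2\le h\le d-1$. For $1\le s\le h$, put $\pi^{(s)}=\sigma$ if $s$ is odd and $\pi^{(s)}=\rho$ if $s$ is even.

We construct elements
$$
\omega^{(s)}=\left(\bc^{(s)},x^{(s)}_1,\ldots,x^{(s)}_t\right)\in W,\quad 0\le s\le h,
$$
starting from an arbitrary $\omega^{(0)}$. Suppose that $\omega^{(0)},\ldots,\omega^{(s-1)}$ have been chosen, and let
$$
U=\{x^{(i)}_j: 0\le i<s,\ 1\le j\le t\}.
$$
Then $|U|\le ts<k$. Take a $\pi^{(s)}$-fan $F\subseteq W$ of size $k$ that contains $\omega^{(s-1)}$. As $(\bc,x_1,\ldots,x_t)$ runs through $F$, the $k$ sets $\{x_j:j\in\supp(\pi^{(s)})\}$ are nonempty and pairwise disjoint. One of them is therefore disjoint from $U$. Let $\omega^{(s)}$ be the corresponding element of $F$. By the definition of a fan,
\begin{eqnarray}\label{eqn-step}
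\bc^{(s)}-\bc^{(s-1)}=\sum_{j=1}^t\pi^{(s)}_j\left(\be_{x^{(s-1)}_j}-\be_{x^{(s)}_j}\right).
\end{eqnarray}
In step $s$, the marked position in $B_j$ moves to a position not used before if $\pi^{(s)}_j\ne0$, and it stays fixed otherwise.

We now compute the weight of $\bc^{(h)}-\bc^{(0)}$. By (\ref{eqn-step}), this word vanishes outside the blocks $B_j$ with $j\in J$. Fix $j\in J$, and let $a_1,\ldots,a_p$ be the nonzero terms of the sequence $\pi^{(1)}_j,\ldots,\pi^{(h)}_j$, in order. We have $p\ge1$ because $h\ge2$. Let $y_0,\ldots,y_p$ be the successive marked positions in $B_j$. They are distinct. Summing (\ref{eqn-step}) over $s$ shows that the part of $\bc^{(h)}-\bc^{(0)}$ in $B_j$ is
\begin{eqnarray}\label{eqn-block}
\sum_{i=1}^p a_i(\be_{y_{i-1}}-\be_{y_i})
=a_1\be_{y_0}+\sum_{i=1}^{p-1}(a_{i+1}-a_i)\be_{y_i}-a_p\be_{y_p}.
\end{eqnarray}
There are two cases.
\begin{enumerate}
\item If $\sigma$ and $\rho$ do not clash at $j$, then all the $a_i$ are equal. The word (\ref{eqn-block}) has weight $2$.
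\item If they clash at $j$, then $p=h$ and the $a_i$ alternate between $1$ and $2$. All the coefficients on the right of (\ref{eqn-block}) are nonzero in $\Z_q$, so the weight is $h+1$.
\end{enumerate}
The second case occurs for exactly one $j$. Hence the distance between $\bc^{(h)}$ and $\bc^{(0)}$ is
$$
2(|J|-1)+h+1=d,
$$
as required.
\end{proof}

\begin{lemma}\label{lem-split}
Suppose that $\C$ avoids $d$, and let $\sigma,\rho$ be a resolvable pair. Then there is a partition $\Omega=X_{\sigma,\rho}\cup X_{\rho,\sigma}$ such that $X_{\sigma,\rho}$ contains no $\sigma$-fan of size $k$ and $X_{\rho,\sigma}$ contains no $\rho$-fan of size $k$.
\end{lemma}

\begin{proof}
Start with $W=\Omega$. As long as $W$ is nonempty, Lemma \ref{lem-walk} gives an element $\omega\in W$ that lies in no $\sigma$-fan of size $k$ inside $W$, or in no $\rho$-fan of size $k$ inside $W$. Remove $\omega$ from $W$. Place it in $X_{\sigma,\rho}$ if the first alternative holds, and in $X_{\rho,\sigma}$ otherwise. The process ends with $W$ empty.

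Suppose that $X_{\sigma,\rho}$ contains a $\sigma$-fan $F$ of size $k$. When the first element of $F$ was removed, the whole of $F$ was still in $W$. That element could not have been placed in $X_{\sigma,\rho}$, a contradiction. The same argument applies to $X_{\rho,\sigma}$.
\end{proof}

\subsection{The size of the code}

\begin{theorem}\label{th-upper}
Let $q\ge3$, $t\ge1$ and $2t+1\le d\le n$. If $\C\subseteq\Z_q^n$ avoids $d$, then
$$
|\C|\le\left(\frac{4\cdot3^t\,t^3d}{n}\right)^t q^n .
$$
\end{theorem}

\begin{proof}
For every unordered resolvable pair, fix a partition as in Lemma \ref{lem-split}. For a pattern $\sigma$, let
$$
S_\sigma=\bigcup_\rho X_{\sigma,\rho},
$$
where $\rho$ runs through the patterns that form a resolvable pair with $\sigma$. There are fewer than $3^t$ such patterns, and a $\sigma$-fan has fewer than $k$ elements in each $X_{\sigma,\rho}$. Hence $S_\sigma$ contains no $\sigma$-fan of size $\ell:=3^tk$.

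For $\tau\in\{1,2\}^t$, let $R_\tau$ be the intersection of the sets $S_\sigma$ over all patterns $\sigma$ that cover $\tau$. We first show that
\begin{eqnarray}\label{eqn-cover}
\Omega=\bigcup_{\tau\in\{1,2\}^t}R_\tau .
\end{eqnarray}
Let $\omega\in\Omega$, and let $\cF$ be the set of patterns $\sigma$ with $\omega\notin S_\sigma$. For every resolvable pair $\sigma,\rho$ we have $S_\sigma\cup S_\rho=\Omega$. So $\cF$ contains no resolvable pair. By Lemma \ref{lem-resolution}, some $\tau$ is covered by no member of $\cF$. This means that $\omega\in R_\tau$, which proves (\ref{eqn-cover}).

We next show that, for each $\tau\in\{1,2\}^t$ and each $\bw\in\Z_q^n$,
\begin{eqnarray}\label{eqn-fibre}
|\{\omega\in R_\tau:\phi_\tau(\omega)=\bw\}|\le t!\,\ell^t .
\end{eqnarray}
An element $\omega=(\bc,x_1,\ldots,x_t)$ with $\phi_\tau(\omega)=\bw$ is determined by the set $\{x_1,\ldots,x_t\}$. If (\ref{eqn-fibre}) fails, Lemma \ref{lem-sunflower} therefore gives a set $F\subseteq R_\tau$ of $\ell$ such elements whose sets $\{x_1,\ldots,x_t\}$ form a sunflower. Let $Z$ be its kernel, and let $I=\{j:Z\cap B_j=\emptyset\}$. Each member of the sunflower has exactly one point in each block, and the members are distinct. It follows that $I$ is nonempty, that $x_j$ takes $\ell$ different values on $F$ for $j\in I$, and that $x_j$ is constant on $F$ for $j\notin I$.

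Let $\sigma$ agree with $\tau$ on $I$ and vanish elsewhere. Then $\sigma$ is a pattern covering $\tau$, and
$$
\phi_\sigma(\omega)=\bw-\sum_{j\notin I}\tau_j\be_{x_j}
$$
is constant on $F$. Thus $F$ is a $\sigma$-fan of size $\ell$ contained in $R_\tau\subseteq S_\sigma$. This is impossible, so (\ref{eqn-fibre}) holds.

From (\ref{eqn-cover}) and (\ref{eqn-fibre}) we obtain
$$
|\C|\,N^t=|\Omega|\le 2^t\,t!\,\ell^t q^n .
$$
The stated bound follows from $t!\le t^t$, $\ell=3^ttd$ and $N\ge n/(2t)$.
\end{proof}

Taking $d=2t+1$ proves (\ref{eqn-main}). Since $d$ may be larger, the theorem also shows that for $2t+1\le D\le n$, a nonbinary code of density more than $(4\cdot3^tt^3D/n)^t$ realizes every distance from $2t+1$ to $D$.

\section{Constructions of codes avoiding odd distances}

\subsection{The cases $q=3$ and $q=4$}

Let $\gf(4)=\{0,1,\theta,\theta^2\}$, and let $\tr(x)=x+x^2$ be the trace onto $\gf(2)$. Its kernel is $\gf(2)$, and $\tr(\theta)=1$. For $\bc\in\gf(4)^n$, write $\tr(\bc)$ for the binary word obtained by taking the trace in each position. With $m=\lceil\log_2n\rceil$ and the matrix $H$ of Lemma \ref{lem-bch}, define the additive map
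$$
\Psi:\gf(4)^n\to\gf(2)^{mt+1}\times\gf(2),\qquad
\Psi(\bc)=\left(H\,\tr(\bc),\ \sum_{i=1}^n\tr(\theta c_i)\right).
$$

\begin{theorem}\label{th-construction}
Let $t\ge1$ and $n\ge2t+1$. Every fibre of $\Psi$ avoids all of the distances $1,3,\ldots,2t+1$. In particular,
$$
\chi_3(n,2t+1)\le\chi_4(n,2t+1)\le2^{mt+2}\le4(2n)^t .
$$
\end{theorem}

\begin{proof}
It suffices to show that a word $\bc$ with $\Psi(\bc)=0$ and weight at most $2t+1$ has even weight. The binary word $\tr(\bc)$ has weight at most $2t+1$ and lies in the kernel of $H$. By Lemma \ref{lem-bch} it is zero, so every $c_i$ lies in $\gf(2)$. Then $\tr(\theta c_i)=c_i$, and the last component of $\Psi(\bc)$ is the weight of $\bc$ modulo $2$. This weight is therefore even.

Hence $\Psi$ is a proper colouring of $G_4(n,2t+1)$ with at most $2^{mt+2}$ colours, and $2^m<2n$. The first inequality is contained in Lemma \ref{lem-monotone}.
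\end{proof}

By (\ref{eqn-chi}) and Theorem \ref{th-construction}, we have $M_q(n,2t+1)\ge q^n/(4(2n)^t)$ for $q\in\{3,4\}$. By (\ref{eqn-chi}) and Theorem \ref{th-upper}, we have $\chi_q(n,2t+1)=\Omega(n^t)$ for all $q\ge3$. This finishes the proof of Theorem \ref{th-main}.

\begin{example}
Let $n=16$, so that $m=4$.
\begin{enumerate}
\item For $t=1$, the kernel of $\Psi$ has at least $2^{26}$ words and avoids the distances $1$ and $3$. Puncturing and the sphere-packing bound give $A_4(16,4)\le4^{15}/46<2^{25}$.
\item For $t=2$, the kernel has at least $2^{22}$ words and avoids the distances $1$, $3$ and $5$. In comparison, $A_4(16,6)\le4^{15}/991<2^{21}$.
\end{enumerate}
\end{example}

The kernel of $\Psi$ is linear over the subfield $\gf(2)$. Codes that are linear over the whole field cannot attain the optimal order for $d=3$. This follows from the argument given for minimum distance four in \cite[Prop. 1.3]{Yekhanin}, once repeated columns are accounted for.

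\begin{theorem}\label{th-linear}
For each prime power $q\ge3$ there is an $\varepsilon>0$ such that every linear code over $\gf(q)$ of length $n$ avoiding the distance $3$ has $O(q^n/n^{1+\varepsilon})$ words.
\end{theorem}

\begin{proof}
Take a parity-check matrix of full rank with $R$ rows. The field has three nonzero elements, not necessarily distinct, with sum zero. Since the code has no word of weight $3$, at most two columns are zero, and at most two columns represent any given projective point. Keep one column for each projective point that occurs. A dependence among three of the kept columns would have three nonzero coefficients and would give a word of weight $3$. Lemma \ref{lem-cap} now yields $n\le2+6\gamma^R$. The code has $q^{n-R}$ words, so we may take $1+\varepsilon=\log q/\log\gamma$.
\end{proof}

\subsection{The case $q\ge5$}

\begin{theorem}\label{th-large}
For fixed $q\ge5$ and $t\ge1$,
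$$
\frac{q^n}{n^{2t-1}\exp(O(\sqrt{\log n}))}\le M_q(n,2t+1)\le O\!\left(\frac{q^n}{n^t}\right).
$$
In particular, $M_q(n,3)=q^n/n^{1+o(1)}$. If $r=\lceil q/2\rceil$ is a prime power, then also
$$
M_q(n,2t+1)=\Omega\left(q^n n^{-\lceil2t(r-1)/r\rceil}\right).
$$
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{th-upper}. For the lower bounds, combine Theorem \ref{th-half} with Lemma \ref{lem-known} for $D=2t+2$.
\end{proof}

Write $M_q(n,2t+1)=q^n/n^{e}$. Table \ref{tab-exponent} lists the resulting bounds on $e$, up to terms that tend to zero.

\begin{table}[ht]
\begin{center}
\caption{Bounds on the exponent $e$ for the forbidden distance $2t+1$}\label{tab-exponent}
\begin{tabular}{ccc}\hline
Alphabet size & Lower bound & Upper bound\\ \hline
$q=2$ & $0$ & $0$\\
$q=3,4$ & $t$ & $t$\\
$q=5,6$ & $t$ & $\min\{2t-1,\lceil4t/3\rceil\}$\\
$q=7,8$ & $t$ & $\min\{2t-1,\lceil3t/2\rceil\}$\\
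$q\ge9$ & $t$ & $2t-1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Concluding remarks}

Theorem \ref{th-main} determines $M_q(n,d)$ and $\chi_q(n,d)$ up to constant factors for $q\in\{3,4\}$ and every fixed odd $d\ge3$. Its constants are explicit, so it also applies to slowly growing distances. If $1\le t=o(\log n)$, it gives
$$
n-\log_qM_q(n,2t+1)=(1+o(1))\,t\log_qn
$$
for these two alphabets. We have not tried to optimize the constants.

Two cases are not settled here. The first is $q\ge5$ with odd $d\ge5$. By Theorem \ref{th-half}, the exponent $t$ would be attained if $A_r(n,2t+2)=r^n/n^{t+o(1)}$ for $r=\lceil q/2\rceil$. The second is even $d\ge6$ over a nonbinary alphabet, where we do not know whether the bound $O(q^n/n^{d/2})$ has the right exponent. Both are related to the question of whether long nonbinary codes can attain the exponent in the sphere-packing bound \cite{YD,Yekhanin}.

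\end{document}
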